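\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\tf}{\mathrm F}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[The Weinrib--Halperin prediction for pinning models]{The Weinrib--Halperin criterion and exponent for pinning models in long-range correlated environment}
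\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weinrib and Halperin predicted that weak disorder whose average over $N$ sites has variance $N^{-a}$ preserves the pure critical exponent $\nu_0$ if $\nu_0>2/a$, and replaces it by $2/a$ otherwise. In the pinning models with non-summable correlations that have been solved, rare regions impose a different behavior. We establish the two halves of the prediction for bounded multiscale environments. Under a general power-law mixing condition, weak disorder is irrelevant when the renewal exponent $\ga$ is smaller than $\min(a,1)/2$. For a random environment with covariance of order $k^{-a}$, $a<1$, the threshold $a/2$ is exact. For limit-periodic environments we also solve the relevant regime: the exponent equals $2/a$ at every disorder strength, for almost every such environment. In explicit examples, such as Weierstrass functions, we determine the free energy and the statistics of the loops up to constants.
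\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivations}
Pinning models describe the adsorption of a polymer on a line and the denaturation of DNA. Base sequences display power-law correlations \cite{Peng}, and one would like to know what such correlations do to the transition.

There is a classical prediction. Suppose that the average of the disorder over $N$ sites has variance of order $N^{-a}$. At distance $u$ from criticality the pure system has correlation length $u^{-\nu_0}$. On that length the disorder moves the critical point by about $u^{a\nu_0/2}$, which is negligible if $\nu_0>2/a$. For $a=1$ this is the Harris criterion \cite{Harris}. It was extended to long-range correlations by Weinrib and Halperin \cite{WH}, and to aperiodic sequences by Luck \cite{Luck}. Weinrib and Halperin also predicted the new exponent when the correlations are relevant, so that altogether
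\begin{equation}\label{eq:WH}
\nu=\max(\nu_0,2/a).
\end{equation}

Berger and Lacoin \cite{BL} solved a pinning model whose covariance decays like $k^{-a}$, and found $\nu=(1+a)\nu_0$ whatever the value of $\nu_0$. Their environment contains very long constant stretches, which carry the whole free energy. For Gaussian disorder with positive non-summable correlations, rare stretches even destroy the transition \cite{B13}. These results leave open whether \eqref{eq:WH} describes any pinning model with $a<1$. We show here that it does, for environments in which the fluctuations on each scale are uniformly bounded.

\subsection{Definition of the model}
Let $\tau=(\tau_i)_{i\ge0}$, $\tau_0=0$, be a recurrent renewal process with law $\bP$. We assume that $K(n):=\bP(\tau_1=n)$ is positive for all $n\geq1$ and that
\begin{equation}\label{eq:K}
K(n)\sim c_K n^{-p},\qquad p:=1+\ga,\quad \ga>0.
\end{equation}
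The increments of $\tau$ are called \emph{gaps}. An \emph{environment} is a sequence $\go=(\go_x)_{x\in\Z}$, with law $\bbP$, which is bounded by a deterministic constant $\|\go\|$. For $\gb\ge0$ and $h\in\mathbb R$ set
\[
Z_L:=\bE\Big[\exp\Big(\sum_{x=1}^L(h+\gb\go_x)\ind_{\{x\in\tau\}}\Big)\ind_{\{L\in\tau\}}\Big],
\]
and let $\bP_L$ be the corresponding polymer measure on $\tau\cap[0,L]$.

We fix an integer $b\ge2$ and a number $s>0$, and we always write
\[
a:=2s.
\]
If $n$ is a power of $b$, a \emph{block} of length $n$ is an integer interval $[in,(i+1)n)$ with $i\in\Z$. For finite sets $A,B$ put $\go(A):=\sum_{x\in A}\go_x$ and
\[
\Psi(A,B):=\log\bbE\, e^{\gb\go(A)+\gb\go(B)},\qquad \Psi(A):=\Psi(A,\emptyset).
\]

\begin{definition}
The environment has \emph{index} $s$ if there is a constant $C$ such that, for all $\gb\in(0,1]$ and all finite sets $A,B$,
\begin{align}
|\Psi(A,B)-\Psi(A)-\Psi(B)|&\le C\gb\sum_{y\in A}(1+\dist(y,B))^{-s},\label{eq:M1}\\
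|\Psi(A+t)-\Psi(A)|&\le C\gb\, b^{-js}|A|\qquad\text{for all } j\ge0,\ t\in b^j\Z.\label{eq:M2}
\end{align}
\end{definition}

Condition \eqref{eq:M1} says that a field applied at distance $n$ moves the local mean of $\go$ by $O(n^{-a/2})$, the size of a typical fluctuation on that scale. Condition \eqref{eq:M2} is automatic when $\go$ is stationary. An environment of index $s$ also has every smaller index. Here are the main examples.

\smallskip\noindent
\emph{Random blocks.} Take i.i.d.\ bounded variables $\zeta_{j,i}$ whose law has no atom, and set
\begin{equation}\label{eq:blocks}
\go_x=\sum_{j\ge0}b^{-js}\,\zeta_{j,\lfloor x/b^j\rfloor}.
\end{equation}

\smallskip\noindent
\emph{Duplication and mutation.} The blocks of each half-line form a tree for inclusion. Give every block a uniform sign, in such a way that each child independently copies its parent with probability $(1+b^{-s})/2$, the two trees being independent. Let $\go_x$ be the sign of $\{x\}$. This is a regular version of Li's model for the correlations of DNA \cite{Li}.

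\smallskip\noindent
\emph{Repetitive environments.} We call \emph{repetitive} a deterministic environment of index $s$. This means exactly that $|\go_{x+t}-\go_x|\le Cb^{-js}$ for $t\in b^j\Z$, so these are the H\"older limit-periodic sequences. With $d_j(x):=\lfloor x/b^j\rfloor \bmod b$, two instances are
\begin{equation}\label{eq:examples}
\go_x=\sum_{j\ge0}2^{-js}d_j(x)\quad(b=2),\qquad
\go_x=\sum_{j\ge1}b^{-js}\cos(2\pi b^{-j}x+\varphi_j).
\end{equation}
The second is a Weierstrass function, with arbitrary phases $\varphi_j$.

\begin{rem}\label{rem:cov}
All these examples become stationary if the origin is chosen uniformly modulo $b^j$, consistently in $j$. In the first two, the covariance at distance $k\geq1$ is then a constant multiple of
\[
\sum_{j\ge0}b^{-ja}(1-kb^{-j})_+\asymp k^{-a}.
\]
For \eqref{eq:examples} with $a<2$, the average over $N$ sites has variance $\asymp N^{-a}$. Indeed the terms of the series are orthogonal. The $j$-th one contributes at most $Cb^{-ja}\min(1,b^j/N)^2$, and at least $cb^{-ja}$ when $b^j\ge4N$.
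\end{rem}

\subsection{The homogeneous model}
Define the free energy and the critical point by
\[
\tf(\gb,h):=\limsup_{L\to\infty}\frac1L\bbE\log Z_L,\qquad h_c=h_c(\gb):=\sup\{h:\tf(\gb,h)=0\}.
\]
As a function of $h$, $\tf$ is non-negative, non-decreasing, convex and $1$-Lipschitz. When $\gb=0$ one has $h_c=0$ and, for $\ga\ne1$ and $u\in(0,1)$,
\[
\tf(0,u)\asymp u^{\nu_0},\qquad \nu_0:=\frac1{\ga\wedge1},
\]
with a logarithmic correction if $\ga=1$ \cite[Chapter 2]{Book}. It follows that $|h_c(\gb)|\le\gb\|\go\|$.

\subsection{Preliminary results on the disordered model}
For a set $A=\{x_1<\dots<x_k\}$ and an interval $I$ we put
\[
w_h(A):=e^{hk+\gb\go(A)}\prod_{i=2}^kK(x_i-x_{i-1}),\qquad Y_h(I):=\sum_{\emptyset\ne A\subset I}w_h(A).
\]
Since $K\le1$, if disjoint intervals $I$ cover $[1,L]$ then
\begin{equation}\label{eq:coarse}
Z_L\le\prod_I(1+Y_h(I)).
\end{equation}

\begin{proposition}
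The first two examples have index $s$. In all three examples $L^{-1}\bbE\log Z_L$ converges, and its limit is unchanged by the random choice of origin in Remark \ref{rem:cov}.
\end{proposition}

\begin{proof}
For \eqref{eq:blocks}, $\Psi$ is a sum over the levels $j$. At level $j$, delete from $A$ the points whose block of length $b^j$ meets $B$. This costs $O(\gb b^{-js})$ per point and makes the two sums independent. A point $y$ is deleted only if $b^j>\dist(y,B)$, whence \eqref{eq:M1}. A shift in $b^j\Z$ preserves the law of the levels up to $j$, whence \eqref{eq:M2}.

The second example is an Ising model on a tree. An edge transmits a field through the map $v\mapsto\operatorname{artanh}(b^{-s}\tanh v)$, which is bounded and $b^{-s}$-Lipschitz. So, whatever fields act on the leaves, changing those outside the block of length $b^j$ containing $y$ moves the mean of $\go_y$ by $O(b^{-js})$. Raising the field on $A$ from $0$ to $\gb$ and integrating gives both conditions.

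In each example, two blocks of length $N=b^j$ can be coupled so that their environments differ by $O(N^{-s})$ at every site. On a block $I$, the logarithm of the pinned partition function differs from $\log(1+Y_h(I))$ by $O(\log N)$. By supermultiplicativity and \eqref{eq:coarse}, all limit points of $L^{-1}\bbE\log Z_L$ lie within $O(N^{-s}+N^{-1}\log N)$ of $N^{-1}\bbE\log Z_N$, wherever the origin is.
\end{proof}

A periodic sequence can have every index, so a sharp result requires that fluctuations be present on all scales. Given $c_0>0$, call a block $J$ of length $n$ \emph{improvable} if there is $t_J\in n\Z$ such that
\begin{equation}\label{eq:improve}
\go_{x+t_J}\ge\go_x+c_0n^{-s}\quad\text{for all $x$ in $J$ and in its two neighboring blocks.}
\end{equation}

\begin{definition}\label{def:nd}
A repetitive environment is \emph{non-degenerate} if there are $c_0>0$, a power $M$ of $b$ and an integer $1\le m<M^s$ with the following property. For every $n\in\{1,M,M^2,\dots\}$, each block of length $Mn$ contains at most $m$ blocks of length $n$ that are not improvable.
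\end{definition}

\begin{lemma}
Let $s<1$. The first sequence in \eqref{eq:examples} is non-degenerate, and so is the second if $b^s>16$.
\end{lemma}

\begin{proof}
For the first, take $M=2^r$ and $c_0=M^{-s}$. The block $[in,(i+1)n)$ is improvable as soon as $i-1,i,i+1$ have a common zero among their $r$ lowest binary digits, since one can change this digit to one. Modulo $M$, this fails only if $i$ or $i+1$ is of the form $M-2^e$ with $0\le e\le r$. Thus $m=2r+2$ works for $r$ large.

For the second, take $M=b$ and $t_J=\pm n$. The terms whose period divides $n$ do not change. Apart from at most $16$ blocks in each period $bn$, the block $J$ is at distance at least $3n$ from the extrema of the term of period $bn$. For the right sign of $t_J$, that term then increases by at least $8\pi b^{-2}(bn)^{-s}$ on $J$ and its neighbors. The remaining terms change by at most $4\pi b^{-2}(bn)^{-s}$ in total.
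\end{proof}

\subsection{Main results and a comparison with the previous literature}
Our first result is the Weinrib--Halperin criterion. Constants in the statements may depend on $\gb$, $K$ and the environment.

\begin{theorem}\label{th:crit}
\textup{(i)} Let $\go$ be any environment of index $a/2$, and let $\ga<\min(a,1)/2$. For $\gb$ small enough,
\[
c\,u^{1/\ga}\le\tf(\gb,h_c+u)\le C\,u^{1/\ga},\qquad u\in(0,1),
\]
and $h_c$ coincides with the annealed critical point.

\textup{(ii)} For the random block environment \eqref{eq:blocks}, and for all $\ga>0$ and $\gb>0$,
\[
\tf(\gb,h_c+u)\le C\,u^{2/a},\qquad u\in(0,1).
\]
\end{theorem}

Thus for \eqref{eq:blocks} with $a<1$, weak disorder preserves the exponent if $\ga<a/2$, and any amount of disorder changes it if $\ga>a/2$. Non-summable correlations move the Harris threshold from $1/2$ to exactly $a/2$.

For repetitive environments we obtain the new exponent as well.

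\begin{theorem}\label{th:exp}
Let $\go$ be a repetitive environment of index $a/2$, and let $u\in(0,1)$.

\textup{(i)} If $\nu_0<2/a$ and $\go$ is non-degenerate, then for every $\gb>0$,
\begin{equation}\label{eq:sharp}
c\,u^{2/a}\le\tf(\gb,h_c+u)\le C\,u^{2/a}.
\end{equation}
The lower bound does not require non-degeneracy.

\textup{(ii)} If $\nu_0>2/a$, then $\tf(\gb,h_c+u)\asymp u^{\nu_0}$. This holds for small $\gb$ if $\ga<1$, and for every $\gb$ if $\ga>1$.
\end{theorem}

The exponent is in fact that of almost every repetitive environment, in the sense of prevalence \cite{HSY}.

\begin{theorem}\label{th:generic}
Let $\ga,a>0$, and let $\go^0$ be any repetitive environment of index $a/2$. Let $(\zeta_j)_{j\ge0}$ be i.i.d.\ bounded variables with a bounded density, and set
\begin{equation}\label{eq:generic}
\go_x=\go^0_x+\sum_{j\ge0}b^{-ja/2}\zeta_j\,d_j(x).
\end{equation}
Fix $\gb>0$, assumed to be small only when $\ga<\min(1,a/2)$. For almost every $(\zeta_j)$, the free energy of the sequence $\go$ satisfies
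\[
\lim_{u\downarrow0}\frac{\log\tf(\gb,h_c+u)}{\log u}=\max\Big(\nu_0,\frac2a\Big).
\]
\end{theorem}

Our last result describes the trajectories. Let $\cN(n)$ be the number of gaps of length at least $n$, so that $\cN(1)$ is the number of contacts.

\begin{theorem}\label{th:loops}
In the setting of Theorem \ref{th:exp}\textup{(i)}, let $h=h_c+u$ and $1\le n\le cu^{-2/a}$. Then
\[
c\,u^{\frac2a-1}n^{-\frac a2}\le\liminf_{L\to\infty}\frac{\bE_L\,\cN(n)}L\le\limsup_{L\to\infty}\frac{\bE_L\,\cN(n)}L\le C\,u^{\frac2a-1}n^{-\frac a2}.
\]
\end{theorem}

Near criticality the polymer therefore forgets $\ga$: its gaps have tail exponent $a/2$.

\medskip

For i.i.d.\ disorder, irrelevance for $\ga<1/2$ is proved in \cite{A08,T08,L10}, and the bound $\nu\ge2$ in \cite{GT}. Poisat \cite{P13} proved irrelevance for Gaussian disorder with finite-range correlations. The bound $\nu\ge2$ was extended to summable Gaussian correlations in \cite{B13}. A smoothing inequality for disorder given by a renewal set is in \cite{CCP}, and the localized phase with correlated Gaussian disorder is studied in \cite{GLZ}.

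The rare-region mechanism of \cite{BL} was developed by Berger \cite{B14} under the name of infinite disorder. Condition \eqref{eq:M1} is designed to exclude it: in the environment of \cite{BL}, a field acting on a very long interval selects a single constant stretch, which extends far beyond that interval. For Gaussian disorder, the Weinrib--Halperin threshold has recently been approached through scaling limits in which $\gb$ vanishes with the size of the system \cite{LSWZ,SWW}.

To our knowledge, Theorem \ref{th:crit} is the first proof of this threshold for a pinning model at fixed $\gb$, and Theorems \ref{th:exp} and \ref{th:generic} give the first pinning models with the predicted exponent. Periodic environments keep the pure exponent (see \cite[Chapter 3]{Book}). In contrast with \cite{BL}, the critical point here is not explicit, and the proof of \eqref{eq:sharp} never locates it. Related results for other models include the value $2/a$ for percolation of the Gaussian free field on cable systems \cite{DPR}, and the irrelevance of weak quasi-periodic disorder for the planar Ising model \cite{GM}.

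\begin{rem}
We prove the equality $\nu=2/a$ only for repetitive environments. Their covariance is almost periodic, and the power law holds for averages over $N$ sites, which is the quantity entering \eqref{eq:WH}. For random blocks we do not treat $\ga=a/2$, and we do not claim that Theorem \ref{th:crit}(ii) is sharp. The transition there may be much smoother, as predicted for independent disorder in \cite{DR}. For the duplication model we prove irrelevance only.
\end{rem}

\subsection{Strategy of the polymer, ideas of the proofs}
In a repetitive environment, a piece of trajectory can be translated by a multiple of $n$ at an energy cost $O(n^{-s})$ per contact. If the piece has fewer than $n^s$ contacts, it moves almost freely. The gaps around it then have the pure tail exponent $\ga$, and when $\ga>s$ this makes the number of contacts catch up with $n^s$. If the piece has many more than $n^s$ contacts, it pays to cut it and move its parts to better places. This second step is an Imry--Ma argument \cite{IM,AW}.

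The two effects force about $n^s$ contacts in each visited block of length $n$, up to $n\approx1/\tf$. Hence $\partial_h\tf\asymp\tf^{1-s}$, which integrates to \eqref{eq:sharp}. This is carried out in Sections \ref{sec:low} and \ref{sec:up}.

Theorem \ref{th:crit} is proved in Section \ref{sec:crit}. The main obstacle is that the annealed model has many-body interactions of infinite range. We index trajectories by their number of contacts and prove a bounded distortion estimate, of the kind familiar for transfer operators (see \cite{P13b} for their use in annealed pinning). The estimate comes from an induction: bounded distortion forces long gaps to occur, and long gaps erase the memory of the past. We conclude with the second moment method, as in \cite{A08,L10}. Part (ii) uses the rare stretch argument of \cite{GT} with a multiscale change of measure.

\section{Lower bound on the free energy in a repetitive environment}\label{sec:low}

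In this section and the next, $\go$ is repetitive. There is thus a constant $C_1$ such that
\begin{equation}\label{eq:holder}
\gb|\go_{x+t}-\go_x|\le C_1n^{-s}\qquad\text{if $n$ is a power of $b$ and } t\in n\Z.
\end{equation}
Fix $h\in(h_c,h_c+1)$ and write $\tf=\tf(\gb,h)\in(0,1)$. Constants do not depend on $h$.

A \emph{configuration} is a set $A=\{0=x_0<x_1<\dots<x_k\}$. It has length $\ell(A):=x_k$ and weight
\[
z(A):=\prod_{i=1}^kK(x_i-x_{i-1})e^{h+\gb\go_{x_i}}.
\]
Consider any sequence $L\to\infty$ along which the limits
\[
G(n):=\lim L^{-1}\bE_L\,\cN(n),\qquad n\ge1,
\]
all exist, and set $\rho:=G(1)$. Clearly $\sum_nG(n)\le1$. By convexity, $\rho=\partial_h\tf$ wherever this derivative exists.

\begin{proposition}\label{prop:low}
Suppose that $s<\ga$. Then
\begin{equation}\label{eq:tail}
G(n)\le C\rho\, n^{-s}\qquad\text{for all } n\ge1.
\end{equation}
Moreover $\rho\ge c\tf^{1-s}$ if $s<1$, and $\rho\ge c$ if $s>1$.
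\end{proposition}

For $s<\ga\wedge1$ this gives $\partial_h(\tf^s)\ge c$ almost everywhere, and integration from $h_c$ yields the lower bound in \eqref{eq:sharp}. If $s>1$ and $\ga>1$, we may decrease $s$ so that $1<s<\ga$. We get $cu\le\tf(\gb,h_c+u)\le u$, which is Theorem \ref{th:exp}(ii) for $\ga>1$.

The proposition follows from two lemmas.

\begin{lemma}\label{lem:slide}
If $n<N$ are powers of $b$, then
\[
G(N)\le C(n/N)^{\ga}G(n)+\rho\, n^{-s}.
\]
\end{lemma}

\begin{lemma}\label{lem:compress}
If $n$ is a power of $b$, then
\[
\tf\le\tf\sum_{k=1}^{2n}G(k)+C\big(G(n)+\rho\, n^{-s}\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Choose a power $R$ of $b$ with $CR^{-\ga}\le R^{-s}/2$, where $C$ is the constant of Lemma \ref{lem:slide}. The numbers $y_i=R^{is}G(R^i)$ satisfy $y_0=\rho$ and $y_{i+1}\le y_i/2+R^s\rho$. As $G$ is non-increasing, \eqref{eq:tail} follows.

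Insert \eqref{eq:tail} in Lemma \ref{lem:compress}. If $s<1$ we get $\tf\le C\rho(\tf n^{1-s}+n^{-s})$, and we take $n\in[1/\tf,b/\tf)$. If $s>1$ we let $n\to\infty$ and get $1\le C\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slide}]
Call \emph{cluster} the set of contacts between two successive gaps of length at least $N$. There are at least $\cN(N)-1$ clusters. At most $\cN(1)n^{-s}$ of them have more than $n^s$ points, and we call the others \emph{light}.

Consider a configuration $A$ of length $L$ with a marked light cluster. Let $k_1$ and $k_2$ be the gaps to its left and to its right, and suppose that $k_1\le k_2$. Slide the cluster to the left by the amount $t\in n\Z$ for which $k_1':=k_1-t\in[n,2n)$. Call the result $A'$, and mark the shortened gap. The right gap has at most doubled, and by \eqref{eq:holder} the energy has changed by at most $C_1$. Hence
\[
z(A)\le C\Big(\frac n{k_1'+t}\Big)^pz(A').
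\]
The configuration $A$ and its marked cluster are determined by $A'$, the marked gap and $t$, because the cluster extends from the marked gap to the next gap of length at least $N$. The sum of $(n/(k_1'+t))^p$ over $t\in n\Z$ with $k_1'+t\ge N$ is at most $C(n/N)^\ga$.

Sum over $A'$ and its marked gap, and divide by $Z_L$. This bounds the mean number of light clusters with $k_1\le k_2$ by $C(n/N)^\ga\bE_L\,\cN(n)$. The case $k_1>k_2$ is handled by sliding to the right.
\end{proof}

For the second lemma we rearrange the whole trajectory. The following comparison is used again in Section \ref{sec:fine}.

\begin{lemma}\label{lem:compare}
For each $L$, let $A\mapsto A'$ map the configurations of length $L$ to configurations of length $O(L)$. Let $\kappa$ be a function such that the sum of $e^{-\kappa(A)}$ over the preimages of any $A'$ is at most $1$. Then
\[
\bE_L\Big[\log\frac{z(A')}{z(A)}-\tf\cdot(\ell(A')-L)-\kappa(A)\Big]\le o(L).
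\]
\end{lemma}

\begin{proof}
The exponential of the quantity in brackets has mean at most
\[
\frac{e^{\tf L}}{Z_L}\sum_{L'\le O(L)}Z_{L'}e^{-\tf L'}=e^{o(L)}.
\]
Apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compress}]
Replace every gap $k\ge n$ by the integer $k'\in[n,2n)$ congruent to $k$ modulo $n$. Take
\[
\kappa(A)=\sum_{\text{gaps }k\ge n}\Big(C+\log\frac{K(k')}{K(k)}\Big).
\]
This choice is admissible for $C$ large, because $\sum_{i\ge0}K(k'+in)/K(k')$ is bounded uniformly in $n$ and $k'$. Each contact moves by a multiple of $n$, so
\[
\log\frac{z(A')}{z(A)}-\kappa(A)\ge-C_1n^{-s}\cN(1)-C\cN(n).
\]
Finally $\ell(A')\le\sum_{k\le2n}\cN(k)$, and Lemma \ref{lem:compare} gives the result.
\end{proof}

\section{Upper bound on the free energy in a repetitive environment}\label{sec:up}

We first obtain the exponent for almost every environment. We then use a different argument to get matching constants in the non-degenerate case.

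\subsection{Rough bound}

\begin{proposition}\label{prop:rough}
Let $s\le1$, $\gb>0$, and let $\go$ be given by \eqref{eq:generic}. For almost every $(\zeta_j)$, one has $\tf(\gb,h_c+u)\le u^{1/s+o(1)}$ as $u\downarrow0$.
\end{proposition}

The constant $C_1$ in \eqref{eq:holder} can be taken independent of $(\zeta_j)$. We start by observing that there is a deterministic $C_2\ge1$ such that
\begin{equation}\label{eq:atcrit}
Y_{h_c}(I)\le N^{C_2}\qquad\text{for every interval $I$ of length } N\ge2.
\end{equation}
Indeed, let $T$ be the first power of $b$ above $N^{1/s}$. By \eqref{eq:holder}, $Y_{h_c}(I+iT)\ge e^{-C_1}Y_{h_c}(I)$ for all $i\in\Z$. The trajectories which visit all these translates gain a factor at least $cT^{-p}Y_{h_c}(I)$ at each of them. This factor is at most $1$, since $\tf(\gb,h_c)=0$.

Fix $\eta>0$ and an integer $R\ge2/\eta$. For a large integer $k$, and $0\le l\le R$, set
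\[
n_l:=b^{lk},\qquad N:=n_R,\qquad \gd_l:=n_l^{-s}N^{-\eta}.
\]
The \emph{children} of a block of length $n_l$ are the $N^{1/R}$ blocks of length $n_{l-1}$ it contains. Define the \emph{threshold} $h(I)$ of a block by $Y_{h(I)}(I)=N^{2C_2}$. The threshold decreases when $I$ grows, and it is $1$-Lipschitz in $\gb\go$ for the supremum norm. Adding a constant to $\gb\go$ subtracts that constant from $h(I)$.

\begin{lemma}\label{lem:ties}
There is an integer $m$ such that the following holds almost surely, for all large $k$ and all $1\le l\le R$. No block of length $n_l$ has more than $m$ children whose thresholds lie in a common interval of length $\gd_l$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Let $I$ be a block of length $N$, and let $h=h(I)$. The derivative of $\log Y_h(I)$ in $h$ is $\langle|A|\rangle$, where $\langle\cdot\rangle$ denotes the average over non-empty $A\subset I$ with weights $w_h(A)$. We bound this derivative.

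Declare $I$ active. Declare a child of an active block of length $n_l$ active if its threshold is at most $h+\gd_l$. All blocks inside $I$ have threshold at least $h$, so by Lemma \ref{lem:ties} an active block has at most $m$ active children. Thus $I$ is the union of at most $m^R$ active sites and at most $Rm^RN^{1/R}$ inactive children.

Let $J$ be an inactive child of a block of length $n_l$, so that $Y_{h+\gd_l}(J)\le N^{2C_2}$. With $w_h(\emptyset)=1$, we have $w_h(A)\le CN^pw_h(A\cap J)w_h(A\setminus J)$. Since $Y_h(I)\geq 1$, this gives $\langle e^{\gd_l|A\cap J|}\rangle\le N^C$. By Jensen's inequality,
\[
\langle|A\cap J|\rangle\le C\gd_l^{-1}\log N\le CN^{s+\eta}\log N.
\]
Summing over $J$ gives $\langle|A|\rangle\le N^{s+2\eta}$ for $k$ large.

Convexity and \eqref{eq:atcrit} now yield $C_2\log N\le(h(I)-h_c)N^{s+2\eta}$. Every block of length $N$ therefore has threshold at least $h_c+N^{-s-2\eta}$, and \eqref{eq:coarse} gives
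\[
\tf(\gb,h_c+N^{-s-2\eta})\le CN^{-1}\log N.
\]
We conclude by monotonicity in $h$, letting $\eta$ tend to zero along a sequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ties}]
Let $T\ge n_l$ be the first power of $b$ with $C_1T^{-s}\le\gd_l$. Translations in $T\Z$ move thresholds by at most $\gd_l$. It is thus enough to consider $T/n_l\le CN^{\eta/s}$ blocks, provided that we use intervals of length $3\gd_l$.

The children of a given block are indexed by their digits $d=(d_j)_{(l-1)k\le j<lk}$. The threshold of the child $d$ has the form
\[
h_d-\gb\sum_{(l-1)k\le j<lk}b^{-js}\zeta_jd_j,
\]
where $h_d$ does not depend on the $\zeta_j$ appearing in the sum.

An affine subspace of dimension less than $r$ contains at most $b^{r-1}$ digit vectors. Hence any family of more than $m:=b^r$ children contains $r+1$ affinely independent ones. Fix such an $(r+1)$-tuple. There are $r$ coordinates on which its $r$ difference vectors have a non-zero, integer, determinant. Given all the other $\zeta_j$, the $r$ differences of thresholds then have a joint density bounded by $C_rn_l^{sr}$. The probability that they all lie in $[-3\gd_l,3\gd_l]$ is therefore at most $C_r'N^{-\eta r}$.

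A union bound over $l$, the blocks and the tuples gives a failure probability $O(N^{\eta/s+(r+1)/R-\eta r})$. For $r$ large this is $O(1/N)$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Finer bound}\label{sec:fine}
We now assume that $s<\ga\wedge1$ and that $\go$ is non-degenerate, with $c_0,M,m$ as in Definition \ref{def:nd}. We return to the notation of Section \ref{sec:low}, and set
\[
D(N):=\frac1N\sum_{k=1}^NG(k)\le\frac1N.
\]
Let $v=v(A)$ be the number of blocks of length $N$ that meet $A$. These blocks lie within distance $N$ of $A$, so $Nv\le2N+2\sum_{k\le N}\cN(k)$. Therefore
\begin{equation}\label{eq:visited}
\bE_L\,v\le 2D(N)L+o(L).
\end{equation}

\begin{proposition}\label{prop:fine}
If $N$ is a power of $M$ and $N\le1/\tf$, then $\rho\le CN^sD(N)$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th:exp}\textup{(i)} and \ref{th:loops}]
Taking $N$ as large as allowed gives $\rho\le C\tf^{1-s}$. Thus $\partial_h(\tf^s)\le C$ almost everywhere, which completes the proof of \eqref{eq:sharp}. With Proposition \ref{prop:low} we also have $\rho\asymp\tf^{1-s}\asymp u^{1/s-1}$.

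The upper bound in Theorem \ref{th:loops} is now \eqref{eq:tail}. For the lower bound, Proposition \ref{prop:fine} and \eqref{eq:tail} give, when $n\le N\le1/\tf$,
\[
c\rho N^{1-s}\le\sum_{k\le N}G(k)\le C\rho\, n^{1-s}+NG(n).
\]
Take $N$ to be the first power of $M$ exceeding a large constant times $n$. We obtain $G(n)\ge c\rho\,n^{-s}$ for $n\le c/\tf$. The constants do not depend on the sequence of values of $L$.
\end{proof}

To prove Proposition \ref{prop:fine}, we decompose the visited blocks into improvable ones. Put $n_i:=NM^{-i}$. The active blocks of generation $0$ are the $v$ visited blocks of length $N$. Split each active block of generation $i-1$ into $M$ blocks of length $n_i$. The improvable ones form the family $\cJ_i$, and the others are the active blocks of generation $i$. Then $|\cJ_i|\le Mm^iv$. When $n_i=1$ there remain at most $m^iv\le N^sv$ active sites. If $X_i$ denotes the number of contacts in the blocks of $\cJ_i$, we thus have
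\begin{equation}\label{eq:split}
\cN(1)\le N^sv+\sum_{i\ge1}X_i.
\end{equation}

\begin{lemma}\label{lem:imryma}
Let $\Lambda$ be a power of $b$ and $N':=\Lambda N$. Then
\[
n_i^{-s}\limsup L^{-1}\bE_LX_i\le C\rho\,(N')^{-s}+C_\Lambda\, i\,m^iD(N),
\]
where $C$ does not depend on $\Lambda$, and neither constant depends on $i$ or $N$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:fine}]
By \eqref{eq:visited}, \eqref{eq:split} and Lemma \ref{lem:imryma},
\[
\rho\le2N^sD(N)+C\Lambda^{-s}\rho\sum_{i\ge1}M^{-is}+C_\Lambda N^sD(N)\sum_{i\ge1}i\,(mM^{-s})^i.
\]
Both series converge. For $\Lambda$ large the middle term is at most $\rho/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:imryma}]
Write $n=n_i$. We treat separately the four classes of blocks $[jn,(j+1)n)$ given by the value of $j$ modulo $4$. Let $\cJ$ consist of the blocks of $\cJ_i$ in one class which meet $A$ and are at distance more than $2n$ from $0$ and $L$. The last restriction discards $o(L)$ contacts.

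\smallskip\noindent
\emph{The rearrangement.} Fix $\sigma\in\{0,\dots,n-1\}$, and enlarge each $J\in\cJ$ by $\sigma$ sites on both sides. The enlarged blocks $J^\sigma$ are disjoint, and \eqref{eq:improve} holds on them. Say that a gap of $A$ is \emph{cut} if it crosses an end of some $J^\sigma$. The number $q$ of cut gaps is at most $2Mm^iv$. They split $A$ into pieces, and each $A\cap J^\sigma$ is one of the pieces.

Leave the first piece in place and translate the others, from left to right. The piece $A\cap J^\sigma$ is translated by an element of $t_J+N'\Z$, and any other piece by an element of $N'\Z$. We choose this element so that the preceding cut gap increases by an amount $\Delta\in[N',2N')$. Note that $\Delta\in n\Z$. Call the result $A'$.

\smallskip\noindent
\emph{Gains and losses.} By \eqref{eq:improve} and \eqref{eq:holder}, the energy increases by at least
\[
\gb c_0n^{-s}\sum_{J\in\cJ}|A\cap J|-C_1(N')^{-s}\cN(1).
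\]
For a cut gap of length $k$,
\[
\log\frac{K(k)}{K(k+\Delta)}\le C+p\log(3N'/n)+p\log^+(n/k).
\]
Since $\tf N\le1$, we have $\tf\cdot(\ell(A')-L)\le2\Lambda q$.

To recover $A$ from $A'$, it suffices to say which gaps of $A'$ of length at least $N'$ were cut, and to give for each of them one of $N'/n$ values of $\Delta$. Let $q'\le q+v$ be the number of gaps of $A'$ of length at least $N'$. Then $\kappa=q'\log2+q\log(N'/n)$ is admissible in Lemma \ref{lem:compare}. As $N'/n=\Lambda M^i$, that lemma gives
\begin{multline}\label{eq:balance}
\gb c_0n^{-s}\bE_L\sum_{J\in\cJ}|A\cap J|\le C_1(N')^{-s}\bE_L\,\cN(1)+C_\Lambda i\,m^i\bE_L v\\
+p\,\bE_L\sum_{\text{cut gaps }k}\log^+(n/k)+o(L).
\end{multline}

\smallskip\noindent
\emph{Short gaps are rarely cut.} Define $\gep\in(0,1)$ by $\gep^{1-s}=(n/N')^s$, and use
\[
\log^+(n/k)\le\log(1/\gep)+\log^+(\gep n/k).
\]
The first term is at most $C_\Lambda i$, so its contribution is absorbed in the second term on the right of \eqref{eq:balance}. For the other one we average \eqref{eq:balance} over $\sigma$. A gap of length $k$ is cut for at most $2k$ values of $\sigma$. Grouping the gaps according to $\gep n2^{-l-1}<k\le\gep n2^{-l}$ and using \eqref{eq:tail}, we find a contribution per unit length of at most
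\[
\frac{C\rho}n\sum_{l\ge0}(l+1)(\gep n2^{-l})^{1-s}\le C\rho\,\gep^{1-s}n^{-s}=C\rho\,(N')^{-s}.
\]
It remains to use \eqref{eq:visited} and to sum over the four classes.
\end{proof}

\section{Proof of Theorem \ref{th:crit}}\label{sec:crit}

In the first two subsections, $\go$ is any environment of index $s$, and $\ga<s\wedge1$. Constants there do not depend on $\gb\in(0,1]$.

\subsection{The annealed model}
For $x\in\Z$ and a finite set $B\subset(-\infty,x]$, define
\[
H_k(x,B):=\bE\big[e^{\Psi(B\cup A)-\Psi(B)}\big],\qquad A:=\{x+\tau_1,\dots,x+\tau_k\}.
\]
Let $\bQ_k^{x,B}$ be the law with density $e^{\Psi(B\cup A)-\Psi(B)}/H_k(x,B)$ with respect to $\bP$. We say that a law for $\tau$ is \emph{$\gd$-close} to $\bP$ if, given the previous gaps, each gap equals $n$ with probability between $e^{-\gd}K(n)$ and $e^\gd K(n)$.

\begin{proposition}\label{prop:dist}
For every $\gd\in(0,1)$ there is $\gb_0>0$ such that, for $\gb\le\gb_0$ and all $k$, $(x,B)$ and $(x',B')$,
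\begin{equation}\label{eq:dist}
H_k(x',B')\ge e^{-\gd/2}H_k(x,B),
\end{equation}
and $\bQ_k^{x,B}$ is $\gd$-close to $\bP$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $\bQ=\bQ_k^{x,B}$. Suppose that $i<k$ steps have been made and have led to $y$, and let $B_i$ be the union of $B$ and of the $i$ points reached. Under $\bQ$ the next gap equals $n$ with probability proportional to
\[
K(n)\,e^{\Psi(B_i\cup\{y+n\})-\Psi(B_i)}\,H_{k-i-1}(y+n,B_i\cup\{y+n\}).
\]
By the induction hypothesis, the factor multiplying $K(n)$ varies by a ratio at most $e^{\gd/2+2\gb\|\go\|}$. So $\bQ$ is $\gd$-close to $\bP$ if $4\gb\|\go\|\le\gd$. It remains to prove \eqref{eq:dist}.

\smallskip\noindent
\emph{A coupling.} Given the walk started at $x$, we build a second walk started at $x'$. The construction runs through stages $j=0,1,\dots$, and during stage $j$ the two positions are congruent modulo $b^j$. Suppose that in stage $j$ the first walk makes a step $n$.
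\begin{itemize}
\item If $n<b^{j+1}$, the second walk makes the same step.
\item If $n\ge b^{j+1}$, we \emph{resample}. The second step is drawn from $K$, conditioned on the $b$ integers whose digits agree with those of $n$ except possibly for $d_j$. If the new positions are congruent modulo $b^{j+1}$, stage $j+1$ begins there.
\end{itemize}
Resampling preserves $K$. Hence, if the first walk has law $\bP$, so does the second.

Let $A$ and $A'$ be the first $k$ points of the two walks, and let $N_j$ be the number of points of $A$ in stage $j$. Each resampling ends the stage with probability at least $c$, because the $b$ candidates are within a factor $2$ of each other. When the first walk has law $\bQ$, every step thus ends stage $j$ with conditional probability at least $cb^{-j\ga}$. Consequently
\begin{equation}\label{eq:stage}
\bE_\bQ N_j\le Cb^{j\ga}.
\end{equation}

\smallskip\noindent
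\emph{Comparison of the energies.} Split $A$ and $A'$ at the resampled steps. Let $E$ and $E'$ be corresponding pieces, belonging to stage $j$. They are translates of each other by an element of $b^j\Z$, and each is at distance at least $b^j$ from everything to its left. By \eqref{eq:M1}, adding $E$ to the points on its left increases $\Psi$ by $\Psi(E)+O(\gb b^{-js}|E|)$. The same holds for $E'$, and $\Psi(E')=\Psi(E)+O(\gb b^{-js}|E|)$ by \eqref{eq:M2}. Summing over the pieces,
\[
\Psi(B'\cup A')-\Psi(B')\ge\Psi(B\cup A)-\Psi(B)-C\gb\sum_jb^{-js}N_j.
\]
Jensen's inequality and \eqref{eq:stage} now give
\[
\frac{H_k(x',B')}{H_k(x,B)}\ge\bE_\bQ\exp\Big(-C\gb\sum_jb^{-js}N_j\Big)\ge\exp\Big(-C\gb\sum_jb^{j(\ga-s)}\Big).
\]
The series converges and $C$ does not depend on $k$. So \eqref{eq:dist} holds for $\gb\le\gb_0(\gd)$.
\end{proof}

Set $H_k:=H_k(0,\emptyset)$. Conditioning on the first $k$ steps and using \eqref{eq:dist}, we see that $H_{k+l}/(H_kH_l)$ lies in $[e^{-\gd/2},e^{\gd/2}]$. By Fekete's lemma there is a number $h_*$ such that
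\begin{equation}\label{eq:hstar}
e^{-\gd}\le e^{h_*k}H_k(x,\emptyset)\le e^\gd\qquad\text{for all $k$ and $x$.}
\end{equation}
Take $h=h_*+u$ and $\lambda\in(0,1]$. Since $\bQ_k^{0,\emptyset}$ is $\gd$-close to $\bP$,
\[
\sum_Le^{-\lambda L}\,\bbE Z_L=\sum_ke^{hk}H_k\,\bE_{\bQ_k^{0,\emptyset}}\big[e^{-\lambda\tau_k}\big]\le e^\gd\sum_ke^{uk}e^{-ck\lambda^\ga}.
\]
This is finite when $c\lambda^\ga>u$. Therefore, for small $u\ge0$,
\begin{equation}\label{eq:annealed}
\tf(\gb,h_*+u)\le\limsup_{L\to\infty}\frac1L\log\bbE Z_L\le Cu^{1/\ga}.
\end{equation}

\subsection{Lower bound in the irrelevant regime}
Let
\[
W_k(x):=e^{h_*k}\,\bE\exp\Big(\gb\sum_{i=1}^k\go_{x+\tau_i}\Big).
\]

\begin{lemma}\label{lem:second}
Suppose in addition that $\ga<1/2$, or that $\go$ is deterministic. For $\gb$ small, $\sup_{k,x}\bbE[W_k(x)^2]<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:crit}\textup{(i)}, and of Theorem \ref{th:exp}\textup{(ii)} for $\ga<1$]
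Let $N$ be large. Under a $\gd$-close law, the probability that $\tau_k>N$ is at most
\[
e^\gd k\,\bE[\tau_1\wedge N]/N\le CkN^{-\ga}.
\]
This is at most $1/2$ for $k\le2k_0$, where $k_0:=\lfloor cN^\ga\rfloor$ and $c$ is small. For an interval $I=(y,y+2N]$ set
\[
S(I):=\sum_{x=y+1}^{y+N}\ \sum_{k=k_0}^{2k_0}e^{h_*k}\,\bE\Big[\exp\Big(\gb\sum_{i=1}^k\go_{x+\tau_i}\Big)\ind_{\{\tau_k\le N\}}\Big].
\]
By \eqref{eq:hstar}, $\bbE S(I)\ge cN^p$. By Lemma \ref{lem:second} and Minkowski's inequality, $\bbE[S(I)^2]\le CN^{2p}$. The Paley--Zygmund inequality shows that $S(I)\ge cN^p/2$ with probability bounded below. In that case we call $I$ \emph{good}, and for $u\geq0$ we have
\[
Y_{h_*+u}(I)\ge c\,e^{uk_0}N^p.
\]

Split $(0,2NR]$ into $R$ such intervals, and keep the trajectories that visit exactly the good ones. A jump between intervals whose indices differ by $d$ has weight at least $cN^{-p}(d+1)^{-p}\ge cN^{-p}e^{-pd}$. So, for $L=2NR+1$,
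\[
\log Z_L\ge uk_0\,\#\{\text{good intervals}\}-CR-C\log L.
\]
Taking expectations and letting $R\to\infty$ gives $\tf(\gb,h_*+u)\ge(cuN^\ga-C)/(2N)$. We choose $N$ to be a large multiple of $u^{-1/\ga}$ and obtain $\tf(\gb,h_*+u)\ge cu^{1/\ga}$. Together with \eqref{eq:annealed}, this shows that $h_*$ is both the quenched and the annealed critical point, and gives the two bounds for small $u$. They extend to $u\in(0,1)$ after a change of constants.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:second}]
The deterministic case is \eqref{eq:hstar}. Otherwise, choose $\gd$ as in Lemma \ref{lem:overlap}, and let $A,A'$ come from two independent trajectories with law $\bQ=\bQ_k^{x,\emptyset}$. By \eqref{eq:hstar},
\[
\bbE[W_k(x)^2]\le e^{2\gd}\,\bE_{\bQ\otimes\bQ}\,e^{\Psi(A',A)-\Psi(A')-\Psi(A)}.
\]
With the notation $M_r$ of Lemma \ref{lem:overlap}, condition \eqref{eq:M1} bounds the exponent by
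\[
C\gb\sum_{j\ge0}2^{-js}M_{2^j}=C'\gb\sum_{j\ge0}\pi_j\,2^{-j\ga}M_{2^j},
\]
where $(\pi_j)$ is the probability vector proportional to $(2^{-j(s-\ga)})$. By convexity of the exponential and Lemma \ref{lem:overlap}, the expectation is at most $2$ when $\gb$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Suppose that $s\le\ga\wedge1$. The environment has every index $s'<s$, so Proposition \ref{prop:low} gives $\tf(\gb,h_c+u)\ge u^{1/s+o(1)}$. Proposition \ref{prop:rough} is the matching bound. If $s>\ga\wedge1$ and $\ga\ne1$, apply Theorem \ref{th:exp}(ii). If $s>\ga=1$, use Proposition \ref{prop:low} with $s'\uparrow1$, together with $\tf(\gb,h_c+u)\le u$.
\end{proof}

\subsection{Upper bound for random blocks}
We prove Theorem \ref{th:crit}(ii). Fix $n=b^{j_0}$. We raise the environment by an amount of order $n^{-s}$, at an entropy cost $O(1/n)$ per site. The coefficients are bounded, so some of them cannot be raised, and for those we go down to smaller scales.

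Put $\eta=1/(4b)$. As the law of $\zeta$ has no atom, there are $q_1<q_2$ with $\bbP(\zeta>q_1)=2\eta$ and $\bbP(\zeta>q_2)=\eta$. Declare all blocks of length $n$ active, and treat each active block as follows.
\begin{itemize}
\item If its coefficient is at most $q_1$, replace it by an independent copy of $\zeta$ conditioned to exceed $q_2$.
\item Otherwise keep the coefficient and, unless the block is a single site, declare its $b$ children active.
\end{itemize}
The environment never decreases. At a given site it increases by at least $(q_2-q_1)n^{-s}$, except with probability $(2\eta)^{j_0+1}\le1/n$.

A block of length $n$ contains on average at most $\sum_{i\ge0}(2\eta b)^i=2$ active blocks. Condition on which blocks are active and on which of them are replaced. The new coefficients are then independent, the inactive ones have their original law, and each active one is conditioned on an event of probability at least $\eta$. By convexity, the relative entropy of the new coefficients with respect to the original ones is at most $2\log(1/\eta)$ per block of length $n$.

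Now fix $j_1>j_0$ and set $\gep:=\|\zeta\|_\infty\sum_{j>j_1}b^{-js}$. Let $\go^-$ be the sum of the levels $j\le j_1$ in \eqref{eq:blocks}, minus $\gep$. Then $\go-2\gep\le\go^-\le\go$, so $\go^-$ has zero free energy at $h_c$. Let $\hat\tf$ be the free energy at $h_c$ of its raised version. With $u:=\gb(q_2-q_1)n^{-s}$ we have
\begin{equation}\label{eq:raised}
\hat\tf\ge\tf(\gb,h_c+u)-2\gb\gep-u/n.
\end{equation}

Both $\go^-$ and its raised version are i.i.d.\ on blocks of length $b^{j_1}$. Let $L$ be a large power of $b$. Call the block $[iL,(i+1)L)$ \emph{good} if the pinned partition function from $iL-1$ to $(i+1)L-1$, at $h_c$, is at least $e^{(\hat\tf-1/n)L}$. By Kingman's theorem this has probability at least $1/2$ for the raised environment, once $L$ is large. The entropy inequality then shows that its probability $\pi$ for $\go^-$ satisfies
\[
\log(1/\pi)\le4(L/n)\log(1/\eta)+2\log2.
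\]
Consider, in the environment $\go^-$, the trajectories that cross all good blocks and jump over the others. The law of large numbers and the concavity of the logarithm give
\[
0\ge\frac\pi L\Big[(\hat\tf-1/n)L-p\log(L/\pi)-C\Big].
\]
Letting $L\to\infty$ we get $\hat\tf\le C/n$. We insert this in \eqref{eq:raised} and let $j_1\to\infty$:
\[
\tf\big(\gb,h_c+\gb(q_2-q_1)n^{-s}\big)\le C/n.
\]
Since $n$ is an arbitrary power of $b$, the theorem follows by monotonicity. \qed

\appendix
\section{A renewal estimate}

\begin{lemma}\label{lem:overlap}
Let $\ga<1/2$. There are $\gd,c>0$ such that, if $\tau$ and $\tau'$ are independent and their laws are $\gd$-close to $\bP$, then for every integer $r\ge1$ the variable
\[
M_r:=\#\{y\in\tau':\dist(y,\tau)<r\}
\]
satisfies $\mathrm E\exp(cr^{-\ga}M_r)\le2$.
\end{lemma}

\begin{proof}
Fix $\eta\in(1/2,1-\ga)$ and set $f(D):=(D+1)^{-\eta}$ for $D\ge0$, and $f(D):=0$ for $D<0$. As $D\to\infty$,
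\[
D^{\eta+\ga}\sum_nK(n)\big(f(D-n)-f(D)\big)\longrightarrow c_K\int_0^\infty\frac{(1-v)^{-\eta}\ind_{\{v<1\}}-1}{v^{1+\ga}}\,dv.
\]
The integral equals $\Gamma(-\ga)\Gamma(1-\eta)/\Gamma(1-\ga-\eta)$, which is negative. The same sum with absolute values stays bounded. Hence there are $\gd$ and $D_0$ such that, under a $\gd$-close law and for any site $x$, the process $f(x-\tau_i)$ is a supermartingale as long as $x-\tau_i\ge D_0$.

Let $I_l:=[lr,(l+1)r)$. Take $x$ to be the last site of $I_{l+d}$, and stop when $x-\tau_i<\max(r,D_0)$. We find that, given any past ending in $I_l$, the interval $I_{l+d}$ is visited with probability at most $Cd^{-\eta}$.

For $e\in\{-1,0,1\}$, let $S_e$ be the number of indices $l$ such that $\tau'$ visits $I_l$ and $\tau$ visits $I_{l+e}$. By independence and successive conditioning,
\[
\mathrm E\binom{S_e}k\le\Big(C\sum_{d\ge1}d^{-2\eta}\Big)^k\qquad\text{for all }k\ge1.
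\]
Since $2\eta>1$, the sum $S:=S_{-1}+S_0+S_1$ has an exponential tail, uniformly in $r$.

Condition on $\tau$, and mark the intervals it visits together with their neighbors. Each step of $\tau'$ taken from a marked interval leaves that interval with conditional probability at least $c_1r^{-\ga}$. There are at least $M_r$ such steps, and at most $S$ of them leave. A binomial lower tail bound gives
\[
\mathrm P(M_r\ge tr^\ga)\le\mathrm P(S>c_1t/2)+e^{-c_1t/8}\le Ce^{-c't}.
\]
The lemma follows by taking $c$ small enough.
\end{proof}

\end{document}
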